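\documentclass[showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{A Sum Rule for Hydrodynamic Lyapunov Modes in Soft-Potential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality for the static and dynamic correlations of Lyapunov vectors in many-particle systems with soft pair interactions. It contains an average over one parameter, which detunes the force constants in the tangent dynamics and whose range may be arbitrarily small. For the one-dimensional Lennard-Jones fluid at any density and temperature it bounds the Lyapunov exponents linearly in the wave number, uniformly in the particle number, and it shows that long waves are carried by the slow finite-time Lyapunov vectors. Anharmonic lattices and the lowest modes of two- and three-dimensional fluids are also covered. A driven chaotic chain with translation invariance and a gap in its Lyapunov spectrum shows that the average cannot be omitted in general.
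\end{abstract}

\pacs{05.45.-a, 05.20.-y}
\maketitle

The Lyapunov spectrum of a fluid is a microscopic quantity, but its smallest exponents appear to be governed by the same conservation laws as the macroscopic flow. In hard-particle systems the corresponding Lyapunov vectors are long waves, with exponents proportional to the wave number \cite{Hard}. For soft potentials these hydrodynamic Lyapunov modes remained hidden until Radons and Yang introduced correlation functions of the Lyapunov vectors \cite{RY}. Their simulations of the 1-d Lennard-Jones (LJ) fluid gave $\lambda\sim k^{\eta}$ with $\eta=1.2\pm0.1$, and led them to suggest that the modes are universal in chaotic translation invariant many-particle systems. Later simulations found them for soft disks \cite{FP}, 3-d LJ fluids \cite{RB} and coupled maps \cite{YR06}, and related their visibility to the domination of the Oseledec splitting \cite{YR08}. The theory has remained tied to dispersing interactions. Approximate kinetic equations describe the modes of hard spheres as Goldstone modes \cite{Kinetic}. The closest analytical result is that of Eckmann and Gat \cite{EG}, who treat products of independent random matrices with uniformly defocusing couplings and argue for about $\sqrt N$ modes in a chain of $N$ particles. In a LJ fluid, however, the force constants are deterministic, unbounded and of both signs. We know of no published inequality that connects its small exponents with a wave number.

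In this Letter we prove such an inequality, without assumptions of randomness, hyperbolicity or ergodicity. The particle trajectories are exact. The tangent dynamics is embedded in a one-parameter family, and the inequality controls an integral over the parameter. For the 1-d LJ fluid it gives a linear bound on the whole lower half of the nonnegative branch of the spectrum. We also show that a bound of this generality is false at a prescribed value of the parameter. The method adapts the trace formula of Zakharov and Faddeev \cite{ZF}, whose matrix version \cite{Matrix} concerns the determinant of a transmission matrix. We isolate the slow modes by a principal minor instead, a device familiar from inverse scattering for first order systems \cite{Minors}. The use of analyticity in a parameter to bound Lyapunov exponents goes back to Herman \cite{Herman}.

We begin with the definitions. Consider $N$ particles of unit mass, with positions $R_i$ and momenta $P_i$, in a $d$-dimensional periodic box of side $L$, large compared with the range of the pair potential $V$. The density is $\rho=N/L^d$. A tangent vector $(u,v)$ obeys $\dot u=v$, $\dot v=-H(t)u$, where
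\begin{equation}
u\cdot Hu=\sum_{i<l}(u_i-u_l)\cdot h_{il}\,(u_i-u_l),\qquad h_{il}=\nabla\nabla V(R_i-R_l).
\end{equation}
We remove the trivial modes by imposing $\sum u_i=\sum v_i=0$, which leaves $n=d(N-1)$ degrees of freedom. Splitting each $h_{il}$ into its positive and negative part gives $H=H_+-H_-$ with $H_\pm\geq0$, and we put $\hat H=H_++H_-$. We only require that $H_\pm(t)$ be locally integrable, apart from finitely many $\delta$-kicks in any finite time. Such kicks occur for maps, and when a pair crosses a cutoff at which the force jumps.

Next we choose a harmonic reference system $\Omega=\sum_\nu\omega_\nu\phi_\nu\phi_\nu^{T}$, with constant frequencies $0<\omega_1\leq\dots\leq\omega_n$ and real orthonormal modes $\phi_\nu$. For chains and lattices the $\phi_\nu$ will be fixed phonon modes. In general they may be $C^2$ functions of time, with $\phi_\mu\cdot\dot\phi_\nu=0$ whenever $\omega_\mu=\omega_\nu$. The detuned tangent dynamics is
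\begin{equation}
\dot u=v,\qquad \dot v=A_s u,\qquad A_s=H_--\frac{1-s}{1+s}\,H_++s\,\Omega^2 .
\label{family}
\end{equation}
For $s=0$ this is the true one. A small $s$ changes the focusing force constants by a relative amount $O(s)$ and adds weak harmonic couplings. Translation and Galilei invariance are retained.

For real $s<1$, $s\neq-1$, we put $y=\sqrt{1-s}$ and represent a tangent vector by $\psi=(y\Omega)^{1/2}u+i(y\Omega)^{-1/2}v$, with mode amplitudes $\psi_\nu=\phi_\nu\cdot\psi$. The real and imaginary parts of $\psi$ are canonical coordinates. The singular value decomposition of the symplectic propagator over a time $\tau$ therefore provides two orthonormal bases $\psi^{(\alpha)}(0)$ and $\psi^{(\alpha)}(\tau)$ of $\mathbb{C}^n$ such that
\begin{equation}
\psi^{(\alpha)}(0)\mapsto e^{\lambda^{(\alpha)}_\tau\tau}\,\psi^{(\alpha)}(\tau),\qquad
i\psi^{(\alpha)}(0)\mapsto e^{-\lambda^{(\alpha)}_\tau\tau}\,i\psi^{(\alpha)}(\tau).
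\label{svd}
\end{equation}
These are the finite-time Lyapunov vectors and exponents in the norm $|\psi|$. We count from the center of the spectrum, $0\leq\lambda_\tau^{(1)}\leq\dots\leq\lambda_\tau^{(n)}$. In analogy with \cite{RY} we define static and dynamic correlations by
\begin{equation}
S^{(\alpha)}_\nu=|\psi^{(\alpha)}_\nu(\tau)|^2,\qquad
F_{\nu\mu}=\sum_\alpha\frac{\psi^{(\alpha)}_\nu(0)\,\psi^{(\alpha)}_\mu(\tau)^*}{\cosh(\lambda^{(\alpha)}_\tau\tau)} .
\end{equation}
Note that $\sum_\alpha S_\nu^{(\alpha)}=1$. The weights in $F$ suppress the fast vectors and give $F$ the form of the transmission matrix of a quantum wire \cite{Beenakker}.

Our central quantity is the determinant $D_j=\det(F_{\nu\mu})_{\nu,\mu\leq j}$ over the $j$ softest modes. It controls both the exponents and the vectors. A minor is bounded by the product of the largest singular values, so that
\begin{equation}
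-\ln|D_j|\geq\sum_{\alpha\leq j}\ln\cosh(\lambda^{(\alpha)}_\tau\tau).
\label{Dexp}
\end{equation}
Moreover, column $\nu$ of $F$ has squared length $1-\sum_\alpha S_\nu^{(\alpha)}\tanh^2(\lambda_\tau^{(\alpha)}\tau)$. Hadamard's inequality and $-\ln(1-x)\geq x$ then give
\begin{equation}
-\ln|D_j|\geq\frac12\sum_{\nu\leq j}\sum_\alpha S^{(\alpha)}_\nu\tanh^2(\lambda^{(\alpha)}_\tau\tau).
\label{Dvec}
\end{equation}
The main result is an opposite bound, in the form of a sum rule.

\medskip\noindent\textbf{Theorem 1.} \emph{For every trajectory, every $\tau>0$ and every $j\leq n$,}
\begin{equation}
\frac1\pi\int_{-\infty}^{1}\frac{-\ln|D_j|}{\sqrt{1-s}}\,ds\;\leq\;\int_0^\tau G_j(t)\,dt ,
\label{sumrule}
\end{equation}
\emph{where}
\begin{equation}
G_j=\sum_{\nu\leq j}\frac{1}{2\omega_\nu}\Big[\omega_\nu^2+\phi_\nu\cdot\hat H\phi_\nu
+\sum_{\mu:\,\omega_\mu\neq\omega_\nu}\frac{\omega_\mu^2+3\omega_\nu^2}{\omega_\mu^2-\omega_\nu^2}\,(\phi_\mu\cdot\dot\phi_\nu)^2\Big].
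\label{G}
\end{equation}
\medskip

For the proof we may assume that there are no kicks. Indeed, if the kicks are replaced by narrowing pulses, the propagator at each $s$ and the right side of (\ref{sumrule}) converge, and Fatou's lemma applies.

We first show that $D_j$ is the boundary value of a bounded analytic function. Put $s=1+w^2$ with $\mathrm{Re}\,w>0$. For complex solutions of (\ref{family}) define
\begin{equation}
a=\Omega^{1/2}u+w^{-1}\Omega^{-1/2}v,\qquad b=\Omega^{1/2}u-w^{-1}\Omega^{-1/2}v ,
\end{equation}
with components taken in the basis $\phi_\nu(t)$. Then $|a|^2-|b|^2=4\,\mathrm{Re}(u^\dagger v/w)$, and
\begin{equation}
\frac{d}{dt}\frac{u^\dagger v}{w}=w\,|\Omega u|^2+\frac{|v|^2+|\Omega u|^2+u^\dagger H_-u}{w}+\frac{u^\dagger H_+u}{w+2/w}.
\end{equation}
Each term has a nonnegative real part, which is the reason for the choice (\ref{family}). Let $M(w)$ be the block of the propagator that maps $a(0)$ to $a(\tau)$ when $b(0)=0$. Since $|a|^2-|b|^2$ cannot decrease, $|Ma|\geq|a|$ for all $a$. Hence $M^{-1}$ is an analytic contraction, and
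\begin{equation}
D(w)=\det\big(M^{-1}\big)_{\nu,\mu\leq j}\qquad\text{satisfies}\qquad|D(w)|\leq1 .
\end{equation}
This function extends continuously to the imaginary axis, except possibly at $0$ and $\pm i\sqrt2$. At $w=-iy$ a real solution has $a=y^{-1/2}\psi$ and $b=a^*$. Thus $M$ is the complex linear part of the map (\ref{svd}), namely $\sum_\alpha\cosh(\lambda_\tau^{(\alpha)}\tau)\,\psi^{(\alpha)}(\tau)\psi^{(\alpha)}(0)^\dagger$, and $M^{-1}=F$. Because $D(w^*)=D(w)^*$, we obtain $|D(\pm iy)|=|D_j|$ at $s=1-y^2$.

In the second step we expand $D$ for real $w\to\infty$, at fixed $N$ and $\tau$. The vector $z=(a,b)$ obeys
\begin{equation}
\dot z=\big[w\Theta+B_0+w^{-1}B_1+O(w^{-3})\big]z,\qquad\Theta=\mathrm{diag}(\omega_1,\dots,\omega_n,-\omega_1,\dots,-\omega_n),
\end{equation}
where errors in the generator are measured in $L^1(0,\tau)$. The diagonal element of $B_1$ at $a_\nu$ is $(\omega_\nu^2+\phi_\nu\cdot\hat H\phi_\nu)/(2\omega_\nu)$. The matrix $B_0$ comes from the motion of the basis. Its four blocks have the $(\nu,\mu)$ elements
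\begin{equation}
-(\phi_\nu\cdot\dot\phi_\mu)\,\frac{\omega_\nu\pm\omega_\mu}{2\sqrt{\omega_\nu\omega_\mu}},
\end{equation}
with the upper sign in the blocks $aa$, $bb$ and the lower sign in $ab$, $ba$. They vanish between equal eigenvalues $\theta_q=\theta_{q'}$ of $\Theta$. We can therefore remove $B_0$ by the substitution $z=(1+Y/w)\tilde z$, where $Y_{qq'}=(B_0)_{qq'}/(\theta_{q'}-\theta_q)$ for $\theta_q\neq\theta_{q'}$ and $Y_{qq'}=0$ otherwise. The new generator is $w\Theta+B/w+O(w^{-2})$, with $B=B_1+B_0Y-\dot Y$. The diagonal element of $B_0Y$ at $a_\nu$ equals
\begin{equation}
\sum_{\mu:\,\omega_\mu\neq\omega_\nu}\frac{(\phi_\mu\cdot\dot\phi_\nu)^2}{4\omega_\nu\omega_\mu}
\left[\frac{(\omega_\mu+\omega_\nu)^2}{\omega_\mu-\omega_\nu}+\frac{(\omega_\mu-\omega_\nu)^2}{\omega_\mu+\omega_\nu}\right],
\end{equation}
which is the last term in (\ref{G}). So the diagonal elements of $B$ at $a_1,\dots,a_j$ add up to $G_j$.

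Let $\Delta_J$ be the principal minor of $M$ on the last $J$ components of $a$, and call this index set $I$. It carries the $J$ largest eigenvalues of $\Theta$, with sum $\theta_I$. In the $J$-th exterior power, the evolution generated by $w\Theta$, divided by $e^{w\theta_It}$, is therefore a diagonal contraction for $t\geq0$, and it fixes the basis vector belonging to $I$. The Dyson series around this evolution gives
\begin{equation}
\Delta_J=e^{w\theta_I\tau}\Big[1+\frac1w\int_0^\tau\sum_{q\in I}B_{qq}\,dt+O(w^{-2})\Big].
\end{equation}
The factors $(1+Y/w)^{\pm1}$ at the two ends do not contribute at order $1/w$, since $Y$ has zero diagonal. Jacobi's identity for the minors of an inverse matrix reads $D=\Delta_{n-j}/\Delta_n$. With $\beta=\tau\sum_{\nu\leq j}\omega_\nu$ we conclude that
\begin{equation}
\Phi(w)\equiv e^{\beta w}D(w)=1-\frac1w\int_0^\tau G_j\,dt+O(w^{-2}).
\label{asym}
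\end{equation}

The last step uses two classical facts \cite{Koosis}. By the Phragm\'en--Lindel\"of theorem, a function that is analytic in a quadrant, grows at most exponentially in $|w|$, and has uniformly bounded limiting values on the boundary is bounded. This applies to $\Phi$ on both sides of the positive axis, by (\ref{asym}) and $|\Phi|\leq e^{\beta\,\mathrm{Re}\,w}$. Second, for a bounded analytic function in a half plane, $\ln|\Phi|$ is at most the Poisson integral of its boundary values. Thus for real $w>0$
\begin{equation}
-w\ln|\Phi(w)|\geq\frac2\pi\int_0^\infty\frac{w^2}{w^2+y^2}\,\big(-\ln|D(iy)|\big)\,dy .
\end{equation}
As $w\to\infty$ the left side tends to $\int_0^\tau G_j\,dt$, and the right side converges monotonically. The substitution $s=1-y^2$ yields (\ref{sumrule}) and completes the proof. The remainder in (\ref{asym}) may grow arbitrarily fast with $N$ and $\tau$, but it drops out of the result.

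We now pass to infinite times. Let $\langle\dots\rangle$ denote the average in a stationary state with $\langle\|\hat H\|\rangle<\infty$, and let $\Omega$ and $G_j$ be functions of the phase space point. The norm $|\psi|$ is uniformly equivalent to the Euclidean one. By Oseledec's theorem \cite{ER} the $\lambda_\tau^{(\alpha)}$ therefore converge almost surely to the ordinary nonnegative Lyapunov exponents $\lambda^{(\alpha)}(s)$ of (\ref{family}). Equations (\ref{Dexp}) and (\ref{sumrule}) and Fatou's lemma give
\begin{equation}
\frac1\pi\int_{-\infty}^1\frac{ds}{\sqrt{1-s}}\sum_{\alpha\leq j}\langle\lambda^{(\alpha)}(s)\rangle\leq\langle G_j\rangle .
\label{infinite}
\end{equation}
The constant is optimal for every $j$ and $N$. For fixed modes, $H_+=0$ and $H_-=\zeta\Omega^2$, the exponents are $\omega_\alpha\sqrt{\max(\zeta+s,0)}$, and both sides equal $\frac12(1+\zeta)\sum_{\nu\leq j}\omega_\nu$.

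For any constant $\Omega$ with $\Omega^2\geq\langle\hat H\rangle$ we have
\begin{equation}
\langle G_j\rangle\leq\omega_1+\dots+\omega_j .
\label{phonon}
\end{equation}
In the sense of (\ref{infinite}), the smallest Lyapunov exponents are thus bounded by the lowest phonon frequencies of the network whose springs are the mean absolute force constants. This applies directly to Fermi--Pasta--Ulam and rotor lattices in any dimension, where $\Omega^2$ can be taken proportional to the lattice Laplacian. Since the integrands are nonnegative, we may also restrict $s$ to an interval $[0,\varepsilon]$ with $0<\varepsilon\leq1$, on which $1/\sqrt{1-s}\geq1$. We write $\langle\dots\rangle_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon\langle\dots\rangle\,ds$.

Let us turn to the 1-d fluid of \cite{RY}, with $V(r)=4(r^{-12}-r^{-6})-V_c$ for $r<r_c$ and $V=0$ otherwise, where $V_c$ makes $V$ continuous. The particles cannot pass each other, so we label them in cyclic order. In a stationary state that is invariant under cyclic relabeling we choose nearest neighbor springs,
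\begin{equation}
u\cdot\Omega^2u=\kappa\sum_i(u_{i+1}-u_i)^2,\qquad\kappa\geq\sum_{l\geq1}l^2\langle|V''(R_{i+l}-R_i)|\rangle ,
\label{kappa}
\end{equation}
with $0<\kappa<\infty$. Distances are measured forward along the ring, and $V''$ includes the $\delta$-function at $r_c$. The modes are plane waves in the particle label. Their frequencies are $2\sqrt\kappa\,|\sin(k/2\rho)|\leq c|k|$, with $k\in(2\pi/L)\mathbb{Z}$ and $c=\sqrt\kappa/\rho$.

\medskip\noindent\textbf{Theorem 2.} \emph{For $1\leq m<N/2$, $k=2\pi m/L$ and all $\tau>0$,}
\begin{align}
\langle\lambda^{(m)}\rangle_\varepsilon&\leq\frac{\pi c}{\varepsilon}\,k ,\label{disp}\\
\Big\langle\frac1{2m}\sum_{\nu\leq2m}\ \sum_{\alpha:\,\lambda^{(\alpha)}_\tau\geq1/\tau}S^{(\alpha)}_\nu\Big\rangle_\varepsilon&\leq\frac{11\,c}{\varepsilon}\,k\tau .\label{ridge}
\end{align}
\emph{In the canonical ensemble at any density $\rho$ and temperature $T>0$, $c$ can be chosen independent of $N$.}
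\medskip

Indeed, $\sum_i(u_{i+l}-u_i)^2\leq l^2\sum_i(u_{i+1}-u_i)^2$ implies $\langle\hat H\rangle\leq\Omega^2$, so that $\langle G_{2m}\rangle\leq(m+1)ck$ by (\ref{phonon}). Since $\sum_{\alpha\leq2m}\lambda^{(\alpha)}\geq(m+1)\lambda^{(m)}$, Eq.~(\ref{disp}) follows from (\ref{infinite}). Equation (\ref{ridge}) follows from (\ref{Dvec}), (\ref{sumrule}) and $2\pi/\tanh^21<11$.

It remains to bound the sum in (\ref{kappa}). We denote constants independent of $N$ by $C$, and start with a standard stability estimate that holds for $d\leq3$. Let $Z$ be the number of pairs at distance $r\leq r_c$, and $X$ the sum of $r^{-12}$ over these pairs. The potential energy obeys $U\geq X-CZ$. If cubic cells of diameter $\delta\leq r_c$ hold $N_\sigma$ particles, then $Z\leq C\delta^{-d}\sum N_\sigma^2\leq C\delta^{-d}(N+2\delta^{12}X)$. Taking $\delta$ small and fixed, we get
\begin{equation}
X+Z\leq C(U+CN).
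\label{stab}
\end{equation}

For $d=1$ let $U_i$ be the interaction energy of particle $i$, $U_i^+$ its positive part, and $n_i\geq1$ the number of particles within $3r_c$ of $R_i$. For static averages the ordering may be dropped. Given the other particles, $R_i$ then has a density $f\propto e^{-U_i/T}$. The points at distance at least $1/(4\rho)$ from all other particles fill at least half of the ring, and the integral of $|U_i|$ over them is at most $CN$. By Jensen's inequality the normalization integral of $f$ is at least $L/C$. All moments of $U_i^+$ are therefore bounded. Next, by convexity, a cell of length at most $r_c$ with $N_\sigma\geq1$ particles contributes at least $(N_\sigma-1)^{13}/r_c^{12}$ to $X$. Hence $\sum_in_i^6\leq C\sum N_\sigma^7\leq C(X+N)$. Together with (\ref{stab}) and $U=\frac12\sum U_i$ this gives $\langle n_i^6\rangle\leq C$.

In (\ref{kappa}) only $l\leq n_i$ contributes, and the regular parts of $|V''|$ add up to at most $C(U_i^++n_i)^{7/6}$. The same bound holds for the force $|U_i'|$. The $\delta$-function evaluates $f$ at points $x_0$ at distance $r_c$ from another particle. There we use $f(x_0)\leq\int_{|x-x_0|<1/2}(1+|U_i'|/T)f\,dx$, and note that a given $x$ lies in at most $n_i$ of these intervals. The whole sum is thus at most $C\langle n_i^3(U_i^++n_i)^{7/6}\rangle$, which is bounded by the Cauchy--Schwarz inequality. This proves Theorem 2.

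Equation (\ref{ridge}) is a one-sided counterpart of the ridge observed in \cite{RY}. For any $\lambda\gg ck/\varepsilon$, waves with wave number up to $k$ lie almost entirely in the span of the Lyapunov vectors whose exponents, measured over the time $1/\lambda$, are smaller than $\lambda$ in modulus. This reaches times of order $1/k$, whereas a direct expansion in $k$ is spoiled by the fast instabilities after a time of order $\ln(1/k)$. Equation (\ref{disp}) concerns infinite times. By Markov's inequality, the values $s\in[0,1]$ with $\langle\lambda^{(m)}(s)\rangle>Qck$ have total length at most $\pi/Q$, for any $Q>0$. The detuning may even vanish with the system size: for fixed $m$ the exponents tend to zero as long as $\varepsilon L\to\infty$. In the thermodynamic limit, let $\lambda(k,s)$ be the lower limit of $\langle\lambda^{(m)}(s)\rangle$ with $m=\lceil kL/2\pi\rceil$. Applying Fatou's lemma twice, we find $\liminf_{k\to0}\lambda(k,s)/k<\infty$ for almost every $s\in[0,1]$. For these $s$ the spectrum has no gap, and a power law $\lambda\sim k^\eta$ must have $\eta\geq1$.

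In higher dimensions the neighbors of a particle change, and the modes have to move with the fluid. We take $d\leq3$ and smooth the cutoff so that $V$ is $C^2$ for $r>0$. Fix an integer $p_0$ and put $k_p=2^p\,2\pi/L$. For $0\leq p\leq p_0$ let $\mathcal V_p$ be the space of displacements $u_i=f(R_i)$, where $f$ is a real vector field containing only wave vectors with $|k|\leq k_p$. These are the waves probed by the Lyapunov vector density of \cite{RY}, with both longitudinal and transverse polarization. Let $\mathcal V_{-1}$ be the translations, $\mathcal V_{p_0+1}$ the whole space, and $j_p=d\cdot\#\{k:0<|k|\leq k_p\}$. In LJ units we set $\Omega=k_p$ on the orthogonal complement of $\mathcal V_{p-1}$ in $\mathcal V_p$, which we call shell $p$, for $0\leq p\leq p_0+1$. The term $s\Omega^2$ in (\ref{family}) is now nonlocal, but its norm is only $O(s/L^2)$.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix $\rho$, $p_0$ and a bound on the energy per particle. There is a constant $c'$ such that for all large $N$, all stationary states obeying this bound, and all $0\leq p\leq p_0$,}
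\begin{equation}
\frac1{j_p}\sum_{\alpha\leq j_p}\langle\lambda^{(\alpha)}\rangle_\varepsilon\leq\frac{\pi c'}{\varepsilon}\,k_p ,
\end{equation}
\emph{and (\ref{ridge}) holds with $2m$ and $ck$ replaced by $j_p$ and $c'k_p$. For a homogeneous sequence of states, i.e., if $N^{-1}\sum_ie^{ik\cdot R_i}\to0$ in probability at each fixed $kL\neq0$, $c'$ can be chosen independent of $p_0$.}
\medskip

For the proof let $\gamma$ be the smallest number such that the Fourier coefficients of all fields with $|k|\leq k_{p_0}$ obey $\sum_k|f_k|^2\leq\gamma N^{-1}\sum_i|f(R_i)|^2$. We claim that $\gamma$ is bounded for large $N$, uniformly over the allowed configurations. By (\ref{stab}) we have $\sum N_\sigma^2\leq N+2Z\leq CN$. The cell-averaged particle distribution, rescaled to the unit torus, is therefore bounded in $L^2$. If the claim failed, a subsequence would yield a probability density $\varrho\in L^2$ and a nonzero trigonometric polynomial $f$ with $\int|f|^2\varrho=0$, which is impossible.

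The projectors on the shells thus have constant rank and depend smoothly on the positions. Parallel transport within each shell \cite{Kato} gives modes $\phi_\nu(t)$ as required in Theorem 1. Write the modes of a shell $p\leq p_0$ as $f_\nu(R_i,t)$. For any point $x$ and vector $\xi$, each of the $d$ components of $(\xi\cdot\nabla)f(x)$ is a linear functional on $\mathcal V_p$, with squared norm at most $(\gamma/N)\sum_{|k|\leq k_p}(\xi\cdot k)^2$. Bessel's inequality gives
\begin{equation}
\sum_{\nu\in\text{shell }p}|(\xi\cdot\nabla)f_\nu(x,t)|^2\leq\gamma\,j_pk_p^2\,|\xi|^2/N .
\label{Bessel}
\end{equation}
Integrating along the segments $r_{il}$ that join interacting particles, we obtain $\sum_\nu\phi_\nu\cdot\hat H\phi_\nu\leq\gamma j_pk_p^2N^{-1}\sum_{i<l}r_{il}^2\|h_{il}\|$. In the last term of (\ref{G}), lower shells contribute negatively, and higher shells have a coefficient of at most $7/3$. In $\dot\phi_\nu=\partial_tf_\nu+(P_i\cdot\nabla)f_\nu$ the first part lies in $\mathcal V_p$, so only the second has components in higher shells. It is bounded by (\ref{Bessel}) with $\xi=P_i$. Summing over the shells up to $p$, we find
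\begin{equation}
G_{j_p}\leq(1+\gamma\,\Xi)\,j_pk_p,\qquad
\Xi=\frac1N\Big[\sum_{i<l}r_{il}^2\|h_{il}\|+\frac73\sum_i|P_i|^2\Big].
\end{equation}
Since $r^2\|h\|\leq C(r^{-12}+1)$, Eq.~(\ref{stab}) bounds $\Xi$ in terms of the energy per particle. The two inequalities now follow from (\ref{infinite}), (\ref{Dvec}) and (\ref{sumrule}). In homogeneous states the Gram matrix of the plane waves tends to the identity in probability. Then $\langle\gamma\rangle\to1$ by bounded convergence, which gives the last assertion.

One may ask whether the average over $s$ is an artifact of the method. The following example shows that chaos, translation invariance and bounded local couplings do not by themselves produce small exponents. Consider a ring of coupled sawtooth maps, with $R_i$ and $P_i$ taken modulo one,
\begin{equation}
P_i'=P_i+h_i(t)\,[R_{i+1}-R_i]-h_{i-1}(t)\,[R_i-R_{i-1}],\qquad R_i'=R_i+P_i' ,
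\label{saw}
\end{equation}
where $[x]\in[-\frac12,\frac12)$ is $x$ modulo one. This piecewise linear symplectic map commutes with translations and preserves the total momentum and the Liouville measure.

\medskip\noindent\textbf{Theorem 4.} \emph{For every $N\geq3$ there are couplings $|h_i(t)|\leq1$, periodic in time with an $N$-dependent period, for which all Lyapunov exponents of (\ref{saw}) except the two trivial ones satisfy $|\lambda|>1/2$.}
\medskip

The idea is to exchange slow and fast directions from time to time, as in the work of Bochi and Viana \cite{BV}. The danger posed by specially chosen sequences was also noted in \cite{EG}. What has to be shown is that the exchange can be achieved exactly within the family (\ref{saw}). On the $2n$-dimensional reduced tangent space one step is $W_h=EK_h$, where $K_h$ is the kick $v\mapsto v-Hu$ and $E$ is the free flight. We claim that the set $\mathcal W$ of finite products of such steps is the whole symplectic group.

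Take first $h_N=0$ and $0<h_1,\dots,h_n<1$, so that the eigenvalues of $H$ lie in $(0,4)$. By the Cauchy--Binet formula, their $m$-th elementary symmetric function is a combination, with positive coefficients, of all products of $m$ distinct couplings. The lexicographically leading monomials $h_1,\,h_1h_2,\dots$ are algebraically independent. Hence so are these $n$ polynomials, and their Jacobian is nonzero somewhere. Near such a point we can choose $h^0$ such that all eigenvalues have the form $2-2\cos\vartheta$ with $\vartheta/\pi$ rational. Then $W_{h^0}$ has finite order, so its inverse lies in $\mathcal W$. Thus $\mathcal W$ contains $W_{h^0}^{-1}W_h=K_{h-h^0}$ for all $h$ near $h^0$. Taking powers, it contains $K_h$ for all $h\in\mathbb{R}^N$, and consequently also $E^{\pm1}$.

So $\mathcal W$ is a group. With $x_i=u_{i+1}-u_i$ and $y_i=v_{i+1}-v_i$, it contains the flows of the Hamiltonians $x_i^2$ and $(x_i\pm y_i)^2$. The Lie algebra generated by them contains $x_i^2$, $x_iy_i$ and $y_i^2$. We have $\{x_l,y_{l+1}\}=-1$, and therefore
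\begin{equation}
\{x_ix_l,\,x_{l+1}y_{l+1}\}=-x_ix_{l+1}+\{x_i,y_{l+1}\}\,x_lx_{l+1}.
\end{equation}
For $i=l$ this gives $x_lx_{l+1}$, and induction on $l$ gives all $x_ix_l$. In the same way one gets all $y_iy_l$. The algebra thus contains all quadratic forms in $u$ and all in $v$, and their brackets supply the mixed forms. It is the full symplectic algebra, and the claim follows because the symplectic group is connected.

Now apply $h_i=-1$ for $t_1$ steps. The $n$ Fourier modes are then hyperbolic, with rates $2\,\mathrm{arsinh}\sin(\pi m/N)\geq1.7\sin^2(\pi m/N)$, $m=1,\dots,n$. The mean $\bar\lambda$ of these rates exceeds $0.85$. Next apply a fixed sequence of $t_0$ steps whose product cyclically permutes the $n$ canonical pairs of unstable and stable eigenvectors, and repeat the whole sequence periodically. After $n$ periods each pair has experienced each rate once. All nontrivial exponents therefore equal $\pm\bar\lambda\,t_1/(t_0+t_1)$, and a large $t_1$ proves Theorem 4. Since Theorem 1 applies to this chain too, the gap survives only for a set of $s\in[0,1]$ of length $O(1/N)$.

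In summary, the correlations of Lyapunov vectors obey a sum rule whose right side contains only equal-time quantities. Averaged over an arbitrarily small detuning, it bounds the small exponents of soft-potential systems linearly in the wave number and ties long waves to the slow finite-time vectors. In this form the universality proposed in \cite{RY} is a theorem, while for driven systems its unrestricted form is false. Our results are upper bounds. They do not decide between $\eta=1$ and the fitted value $\eta\approx1.2$, and they do not exclude that $s=0$ is an exceptional value for the LJ fluid. Theorem 4 shows that a proof at $s=0$ would need more than symmetry and locality. The shape of the infinite-time vectors, and the extension of Theorem 3 to fixed $k$ as $L\to\infty$, also remain open.

\end{document}
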